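\documentclass[12pt]{article}
\usepackage{times,bm,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumpt}{Assumption}
\newtheorem{rem}{Remark}[subsection]
\newtheorem{appdefn}{Definition}[section]

\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ool}[1]{\overline{\overline{#1}}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Ye}{Y_{\mathrm{e}}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Subexponential Tail Asymptotics\\[1mm]
of GI/G/1-Type Markov Chains}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

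\begin{abstract}
This paper gives a short proof of the theorem of Kimura, Masuyama and
Takahashi on the subexponential tail of the stationary distribution of a
GI/G/1-type Markov chain. We read the balance equations as a convolution
equation for the tail probabilities and solve it asymptotically by an
elementary Tauberian lemma for monotone sequences. The proof needs no
$R$- or $G$-matrices, factorization, renewal theorem, analysis of periods
or bounds on convolution powers. The same lemma covers both a stochastic
and a strictly substochastic phase transition matrix, and it also yields
Masuyama's later extension of the theorem.
\end{abstract}

\section{Introduction}

This paper is concerned with the tail of the stationary distribution of a
GI/G/1-type Markov chain whose upward jumps are heavy-tailed. The
asymptotic formula for this tail is known. Our purpose is to derive it
directly from the balance equations.

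Write $\bbZ_+=\{0,1,\dots\}$ and $\bbN=\{1,2,\dots\}$. A state of the chain
is a pair consisting of a level in $\bbZ_+$ and a phase. Level zero has
$M_0$ phases and every other level has $M$ phases, where $M_0,M\in\bbN$.
Arranged by levels, the transition probability matrix is
\[
\vc{T}=
\begin{pmatrix}
\vc{B}(0)&\vc{B}(1)&\vc{B}(2)&\vc{B}(3)&\cdots\\
\vc{B}(-1)&\vc{A}(0)&\vc{A}(1)&\vc{A}(2)&\cdots\\
\vc{B}(-2)&\vc{A}(-1)&\vc{A}(0)&\vc{A}(1)&\cdots\\
\vc{B}(-3)&\vc{A}(-2)&\vc{A}(-1)&\vc{A}(0)&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
The following assumption is always in force.

\begin{assumpt}\label{assu-1}
The matrix $\vc{T}$ is stochastic, irreducible and positive recurrent, and
the $M\times M$ matrix $\vc{A}:=\sum_{k\in\bbZ}\vc{A}(k)$ is irreducible.
\end{assumpt}

Let $(\vc{x}(0),\vc{x}(1),\dots)$ be the stationary distribution,
partitioned by levels. All its entries are positive. We study
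$\ol{\vc{x}}(k)=\sum_{l>k}\vc{x}(l)$ as $k\to\infty$.

We first recall the earlier work. Subexponential asymptotics for
$\ol{\vc{x}}(k)$ were studied by Asmussen and M{\o}ller \cite{AM99} and Li
and Zhao \cite{LZ05}, and for chains of M/G/1 type by Takine \cite{Ta04},
Masuyama \cite{Ma11} and Kim and Kim \cite{KK12}. The main theorem of
Kimura, Masuyama and Takahashi \cite[Theorem~3.1.1]{KMT13} treats the
general chain with stochastic $\vc{A}$, assuming subexponentiality only of
the integrated tail of the jumps. A companion theorem in
\cite[Section~3.2]{KMT13} treats strictly substochastic $\vc{A}$. The proof
of the main theorem starts from the $RG$-factorization. It then finds the
limit of certain first passage matrices through a spectral analysis of the
$G$-matrix, which involves the period of a Markov additive process. It ends
with a lemma of Jelenkovi\'c and Lazar \cite{JL98} on geometric sums of
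matrix convolutions. Masuyama \cite{Ma16} weakens the tail assumption, using
the same tools.

For a reflected random walk, which has a single phase, the formula is
Veraverbeke's theorem \cite{Ve77}. Zachary \cite{Za04} gives a short proof
of that theorem, based on the law of large numbers and Kesten's bound for
convolution powers. Denisov and Wachtel \cite{DW12} avoid Kesten's bound by
a martingale argument, but they need the jump distribution to lie in the
class $\calS^{\ast}$. Foss and Zachary \cite{FZ02} treat modulated random
walks, with Veraverbeke's theorem as an ingredient.

Our proof rests on two observations. First, the balance equations say that
the convolution of $\ol{\vc{x}}$ with an explicit summable kernel has a
known tail. The total mass of this kernel is a matrix of full row rank.
Second, such a convolution can be undone asymptotically because
$\ol{\vc{x}}$ is monotone. After shifting and rescaling, any limit of
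$\ol{\vc{x}}$ is a bounded monotone sequence on $\bbZ$. Its values at
$-\infty$ and $+\infty$ solve the same linear system, so it is constant.

Several of the ingredients are old. Passing to a limit of shifted sequences
is the method of Feller's proof of the renewal theorem
\cite[Chapter~XI]{Fe71}. Summing the balance equations so that the drift
appears gives an equilibrium identity of the kind used by Borovkov and
Korshunov \cite{BK94}; the stationary equation also underlies the lower
bound in \cite[Theorem~5.1]{FKZ11}. Measuring a solution by its maximal
ratio to a subexponential weight is familiar from the proof of Kesten's
bound and from Volterra equations (see, e.g., \cite{AGR06}). The Tauberian
lemma is related to the results of Chover, Ney and Wainger \cite{CNW73}.
Inverting a kernel by their method requires a condition on its transform on
the whole unit circle, whereas monotonicity lets us impose one only at the
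point $1$. What we believe to be new is this lemma and the reduction of the
theorem to it.

The paper has three further sections. Section~\ref{sec-basic} derives the
convolution equations and proves the Tauberian lemma.
Section~\ref{sec-tail} deduces the asymptotic formulae, and
Section~\ref{sec-disc} discusses the assumptions. The two standard
properties of subexponential distributions that we need are proved in
Appendix~\ref{app-S}.

\section{The Balance Equations and a Tauberian Lemma}\label{sec-basic}

We write $\vc{I}$ for an identity matrix, $\vc{e}$ for a column of ones, and
$a\vee b$ for $\max(a,b)$. The norm $\|\cdot\|$ of a vector or matrix is the
sum of the absolute values of its entries. It is submultiplicative, and it
is additive on nonnegative vectors. For a matrix sequence $\{\vc{H}(k)\}$,
let
\[
\ol{\vc{H}}(k)=\sum_{l>k}\vc{H}(l),\qquad
\ool{\vc{H}}(k)=\sum_{l>k}\ol{\vc{H}}(l).
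\]
Convolutions are taken over $\bbZ$, that is,
$\vc{u}*\vc{H}(k)=\sum_{m\in\bbZ}\vc{u}(k-m)\vc{H}(m)$. We extend the tail
probabilities to $\bbZ$ by
\begin{equation}\label{def-u}
\vc{u}(k)=\ol{\vc{x}}(k\vee0)=\sum_{l\ge1,\;l>k}\vc{x}(l),\qquad k\in\bbZ.
\end{equation}
This sequence is bounded and entrywise nonincreasing, and it tends to
$\vc{0}$ as $k\to\infty$.

\subsection{Convolution form of the balance equations}

Let $\vc{Q}(0)=\vc{A}(0)-\vc{I}$ and $\vc{Q}(m)=\vc{A}(m)$ for $m\ne0$, and
let $\vc{d}(m)=\ol{\vc{Q}}(m)\vc{e}$ for $m\in\bbZ$.

\begin{lem}\label{lem-balance}
We have
\begin{equation}\label{eq-Q}
\vc{u}*\vc{Q}(k)=-\vc{x}(0)\ol{\vc{B}}(k),\qquad k\in\bbZ_+.
\end{equation}
If $\vc{A}$ is stochastic and $\sum_{k\in\bbZ}|k|\vc{A}(k)<\infty$, then
$\{\vc{d}(m)\}$ is absolutely summable with sum
$\vc{\beta}:=\sum_{k\in\bbZ}k\vc{A}(k)\vc{e}$, and
\begin{equation}\label{eq-d}
\vc{u}*\vc{d}(k)=-\vc{x}(0)\ool{\vc{B}}(k)\vc{e},\qquad k\in\bbZ_+.
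\end{equation}
\end{lem}

\begin{proof}
The balance equation at level $n\ge1$ is
$\vc{x}(n)=\vc{x}(0)\vc{B}(n)+\sum_{l\ge1}\vc{x}(l)\vc{A}(n-l)$. Summing it
over $n>k$ gives
$\vc{u}(k)=\vc{x}(0)\ol{\vc{B}}(k)+\sum_{m\in\bbZ}\vc{u}(k-m)\vc{A}(m)$,
which is (\ref{eq-Q}).

If $\vc{A}\vc{e}=\vc{e}$, then $\vc{d}(m)=\sum_{l>m}\vc{A}(l)\vc{e}$ for
$m\ge0$ and $\vc{d}(m)=-\sum_{l\le m}\vc{A}(l)\vc{e}$ for $m<0$. Hence
$\sum_m\vc{d}(m)$ converges absolutely to $\vc{\beta}$. Since
$\vc{d}(m-1)-\vc{d}(m)=\vc{Q}(m)\vc{e}$, equation (\ref{eq-Q}) gives
\[
\vc{u}*\vc{d}(n-1)-\vc{u}*\vc{d}(n)=-\vc{x}(0)\ol{\vc{B}}(n)\vc{e},
\qquad n\in\bbN.
\]
By dominated convergence, $\vc{u}*\vc{d}(n)\to0$ as $n\to\infty$. Summing
over $n>k$ therefore yields (\ref{eq-d}).
\end{proof}

\subsection{A Tauberian lemma}

The next lemma uses nothing about $\{\vc{x}(l);l\in\bbN\}$ except that it is
nonnegative, summable and not identically zero. The subexponential class
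$\calS$ is defined in Appendix~\ref{app-S}.

\begin{lem}\label{lem-tauber}
Let $U\in\calS$ and $g(k)=\PP(U>k)$. Let $\{\vc{H}(m);m\in\bbZ\}$ be an
absolutely summable sequence of real matrices with $M$ rows, whose sum
$\vc{H}$ has rank $M$. Suppose that the finite limits
\[
\vc{C}=\lim_{k\to\infty}\frac{\ol{\vc{H}}(k)}{g(k)},\qquad
\vc{b}=\lim_{k\to\infty}\frac{\vc{u}*\vc{H}(k)}{g(k)}
\]
exist. Then $\vc{u}(k)/g(k)$ has a finite limit $\vc{v}$ as $k\to\infty$,
and
\[
\vc{v}\vc{H}=\vc{b}-\vc{u}(0)\vc{C}.
\]
\end{lem}

\begin{proof}
We do not yet know that $\vc{u}(k)/g(k)$ is bounded, so we normalize by its
running maximum. For $k\in\bbZ_+$, let
\[
\rho(k)=\max_{0\le i\le k}\frac{\|\vc{u}(i)\|}{g(i)},\qquad
r(k)=\rho(k)g(k),\qquad
\theta=\lim_{k\to\infty}\frac1{\rho(k)}\in[0,\infty).
\]
Since $\|\vc{u}(k+1)\|\le\|\vc{u}(k)\|\le r(k)$, we have
$1\le\rho(k+1)/\rho(k)\le g(k)/g(k+1)$. Thus
Proposition~\ref{prop-S}~(i) shows that, for each fixed $j\in\bbZ$,
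\begin{equation}\label{eq-r}
\lim_{k\to\infty}\frac{r(k+j)}{r(k)}=1,\qquad
\lim_{k\to\infty}\frac{g(k+j)}{r(k)}=\theta.
\end{equation}

We first truncate the convolution. Fix $N\in\bbN$ and let $k\ge2N$. By
(\ref{def-u}), the terms of $\vc{u}*\vc{H}(k)$ with $m>N$ add up to
$\sum_{l\ge1}\vc{x}(l)\ol{\vc{H}}(N\vee(k-l))$. Hence
\begin{equation}\label{eq-split}
\vc{u}*\vc{H}(k)=\sum_{m\le N}\vc{u}(k-m)\vc{H}(m)
+\sum_{l=1}^{N}\vc{x}(l)\ol{\vc{H}}(k-l)+\vc{\varepsilon}_N(k),
\end{equation}
where $\vc{\varepsilon}_N(k)=\sum_{l>N}\vc{x}(l)\ol{\vc{H}}(N\vee(k-l))$.
Let $K=\sup_{i\ge0}\|\ol{\vc{H}}(i)\|/g(i)<\infty$, and let $U_1,U_2$ be
independent copies of $U$. Then
\begin{align*}
\|\vc{\varepsilon}_N(k)\|
&\le K\sum_{l,m>N,\;l+m>k}\|\vc{x}(l)\|\,\PP(U=m)\\
&=K\sum_{m>N}\PP(U=m)\,\|\vc{u}(N\vee(k-m))\|\\
&\le K\rho(k)\sum_{m>N}\PP(U=m)\,g(N\vee(k-m))\\
&=K\rho(k)\,\PP(U_1>N,\;U_2>N,\;U_1+U_2>k).
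\end{align*}
The third line holds because $N\vee(k-m)\le k$. By
Proposition~\ref{prop-S}~(ii),
\begin{equation}\label{eq-eps}
\limsup_{k\to\infty}\frac{\|\vc{\varepsilon}_N(k)\|}{r(k)}\le2Kg(N).
\end{equation}

Next we pass to the limit. By (\ref{eq-r}) and $\|\vc{u}(k)\|\le r(k)$,
every sequence of integers tending to infinity has a diagonal subsequence
$\{k_n\}$ along which
\[
\vc{w}(j)=\lim_{n\to\infty}\frac{\vc{u}(k_n+j)}{r(k_n)}
\]
exists for all $j\in\bbZ$. Moreover $\|\vc{w}(j)\|\le1$, and
$\{\vc{w}(j)\}$ is entrywise nonincreasing. Put $k=k_n+j$ in
(\ref{eq-split}), divide by $r(k_n)$ and let $n\to\infty$. Dominated
convergence applies to the first sum, because
$\vc{u}(k-m)\le\vc{u}(k-N)$ for $m\le N$. With (\ref{eq-r}) and
(\ref{eq-eps}), we obtain
\[
\Bigl\|\,\theta\vc{b}-\sum_{m\le N}\vc{w}(j-m)\vc{H}(m)
-\theta\sum_{l=1}^N\vc{x}(l)\vc{C}\,\Bigr\|\le2Kg(N).
\]
Letting $N\to\infty$ gives
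$\vc{w}*\vc{H}(j)=\theta(\vc{b}-\vc{u}(0)\vc{C})$ for all $j\in\bbZ$. Being
bounded and monotone, $\vc{w}(j)$ has limits $\vc{w}(\pm\infty)$ as
$j\to\pm\infty$. By dominated convergence, both limits solve
\begin{equation}\label{eq-z}
\vc{z}\vc{H}=\theta(\vc{b}-\vc{u}(0)\vc{C}).
\end{equation}
Since $\vc{H}$ has rank $M$, the solution $\vc{z}$ is unique. As
$\vc{w}(+\infty)\le\vc{w}(0)\le\vc{w}(-\infty)$, it follows that
$\vc{w}(0)=\vc{z}$. This value does not depend on the subsequence, and so
\begin{equation}\label{eq-conv}
\lim_{k\to\infty}\frac{\vc{u}(k)}{r(k)}=\vc{z}.
\end{equation}

Finally, suppose that $\theta=0$. Then $\vc{z}=\vc{0}$ by (\ref{eq-z}). On
the other hand, $\rho$ is unbounded, so $\rho(k)>\rho(k-1)$ for infinitely
many $k$. For these $k$ we have $\|\vc{u}(k)\|=r(k)$, contrary to
(\ref{eq-conv}). Hence $\theta>0$, and
$\vc{u}(k)/g(k)=\rho(k)\vc{u}(k)/r(k)$ converges to
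$\vc{v}:=\vc{z}/\theta$. Dividing (\ref{eq-z}) by $\theta$ completes the
proof.
\end{proof}

\section{Subexponential Tail Asymptotics}\label{sec-tail}

Each of the two cases now follows from a choice of kernel in
Lemma~\ref{lem-tauber}.

\subsection{Case of stochastic $\vc{A}$}

We work under the hypotheses of \cite[Theorem~3.1.1]{KMT13}.

\begin{assumpt}\label{assu-2}
The matrix $\vc{A}$ is stochastic, and
$\sum_{k\in\bbZ}|k|\vc{A}(k)<\infty$.
\end{assumpt}

Let $\vc{\pi}$ be the stationary probability vector of $\vc{A}$, and let
$\sigma=\vc{\pi}\vc{\beta}=\vc{\pi}\sum_{k\in\bbZ}k\vc{A}(k)\vc{e}$ be the
mean drift. Assumptions~\ref{assu-1} and \ref{assu-2} imply $\sigma<0$, by
the classical stability criterion
\cite[Chapter~XI, Proposition~3.1]{As03}. We use only $\sigma\ne0$, which is
needed for formula (\ref{eq-main}) below to make sense.

\begin{assumpt}\label{assu-3}
For a random variable $Y$ in $\bbZ_+$ with $0<\EE[Y]<\infty$ and nonnegative
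column vectors $\vc{c}_A$ and $\vc{c}_B$, not both zero,
\[
\lim_{k\to\infty}\frac{\ol{\vc{A}}(k)\vc{e}}{\PP(Y>k)}=\frac{\vc{c}_A}{\EE[Y]},
\qquad
\lim_{k\to\infty}\frac{\ol{\vc{B}}(k)\vc{e}}{\PP(Y>k)}=\frac{\vc{c}_B}{\EE[Y]}.
\]
\end{assumpt}

Let $\Ye$ have the distribution $\PP(\Ye=k)=\PP(Y>k)/\EE[Y]$, $k\in\bbZ_+$.

\begin{thm}[Theorem~3.1.1 in \cite{KMT13}]\label{thm-main}
Under Assumptions~\ref{assu-1}--\ref{assu-3}, if $\Ye\in\calS$, then
\begin{equation}\label{eq-main}
\lim_{k\to\infty}\frac{\ol{\vc{x}}(k)}{\PP(\Ye>k)}
=\frac{\vc{x}(0)\vc{c}_B+\ol{\vc{x}}(0)\vc{c}_A}{-\sigma}\,\vc{\pi}.
\end{equation}
\end{thm}

\begin{proof}
Let $g(k)=\PP(\Ye>k)$. Assumption~\ref{assu-3} says that
$\ol{\vc{A}}(l)\vc{e}=(\vc{c}_A+o(1))\PP(\Ye=l)$, and likewise for
$\ol{\vc{B}}(l)\vc{e}$. Summing over $l>k$ gives
\begin{equation}\label{eq-int}
\lim_{k\to\infty}\frac{\ool{\vc{A}}(k)\vc{e}}{g(k)}=\vc{c}_A,\qquad
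\lim_{k\to\infty}\frac{\ool{\vc{B}}(k)\vc{e}}{g(k)}=\vc{c}_B.
\end{equation}
By Proposition~\ref{prop-S}~(i),
$\ol{\vc{A}}(k)\vc{e}=\ool{\vc{A}}(k-1)\vc{e}-\ool{\vc{A}}(k)\vc{e}=o(g(k))$.
Since the entries are nonnegative, $\ol{\vc{A}}(k)=o(g(k))$. In the same
way, $\ol{\vc{B}}(k)=o(g(k))$.

Consider the $M\times(M+1)$ kernel $\vc{H}(m)=(\vc{Q}(m),\vc{d}(m))$. By
Lemma~\ref{lem-balance}, it is absolutely summable with sum
$\vc{H}=(\vc{A}-\vc{I},\vc{\beta})$, and as $k\to\infty$,
\begin{align*}
\frac{\ol{\vc{H}}(k)}{g(k)}
&=\frac{(\ol{\vc{A}}(k),\,\ool{\vc{A}}(k)\vc{e})}{g(k)}
\to(\vc{O},\,\vc{c}_A),\\
\frac{\vc{u}*\vc{H}(k)}{g(k)}
&=-\frac{\vc{x}(0)(\ol{\vc{B}}(k),\,\ool{\vc{B}}(k)\vc{e})}{g(k)}
\to(\vc{0},\,-\vc{x}(0)\vc{c}_B).
\end{align*}
Since $\vc{A}$ is irreducible, the left null space of $\vc{A}-\vc{I}$ is
spanned by $\vc{\pi}$. Also $\vc{\pi}\vc{\beta}=\sigma\ne0$, so $\vc{H}$ has
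rank $M$. Lemma~\ref{lem-tauber} shows that $\ol{\vc{x}}(k)/g(k)$ converges
to a vector $\vc{v}$ with
\[
\vc{v}(\vc{A}-\vc{I})=\vc{0},\qquad
\vc{v}\vc{\beta}=-\vc{x}(0)\vc{c}_B-\ol{\vc{x}}(0)\vc{c}_A.
\]
The first equation makes $\vc{v}$ a multiple of $\vc{\pi}$, and the second
fixes the multiple as in (\ref{eq-main}).
\end{proof}

\begin{rem}
Assumption~\ref{assu-3} was used only to obtain (\ref{eq-int}). The proof
therefore applies whenever (\ref{eq-int}) holds with $g(k)=\PP(U>k)$ for
some $U\in\calS$, and it gives (\ref{eq-main}) with $U$ in place of $\Ye$.
This is the stronger theorem of Masuyama \cite[Theorem~3.1]{Ma16}.
\end{rem}

\subsection{Case of strictly substochastic $\vc{A}$}

Here Assumptions~\ref{assu-2} and \ref{assu-3} are replaced by the
following one.

\begin{assumpt}\label{assu-4}
We have $\vc{A}\vc{e}\ne\vc{e}$. For a random variable $Y$ in $\bbZ_+$ and
nonnegative matrices $\vc{C}_A$ and $\vc{C}_B$, not both zero,
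\[
\lim_{k\to\infty}\frac{\ol{\vc{A}}(k)}{\PP(Y>k)}=\vc{C}_A,\qquad
\lim_{k\to\infty}\frac{\ol{\vc{B}}(k)}{\PP(Y>k)}=\vc{C}_B.
\]
\end{assumpt}

\begin{thm}[Section~3.2 of \cite{KMT13}]\label{thm-sub}
Under Assumptions~\ref{assu-1} and \ref{assu-4}, if $Y\in\calS$, then
\[
\lim_{k\to\infty}\frac{\ol{\vc{x}}(k)}{\PP(Y>k)}
=[\vc{x}(0)\vc{C}_B+\ol{\vc{x}}(0)\vc{C}_A](\vc{I}-\vc{A})^{-1}>\vc{0}.
\]
\end{thm}

\begin{proof}
Since $\vc{A}$ is irreducible and strictly substochastic,
$(\vc{I}-\vc{A})^{-1}=\sum_{n\ge0}\vc{A}^n$ exists and has positive entries.
Apply Lemma~\ref{lem-tauber} with $U=Y$ and $\vc{H}(m)=\vc{Q}(m)$. Then
$\vc{H}=\vc{A}-\vc{I}$ and $\vc{C}=\vc{C}_A$, and (\ref{eq-Q}) gives
$\vc{b}=-\vc{x}(0)\vc{C}_B$. This proves the formula. The vector in square
brackets is nonnegative and nonzero, so the limit is positive.
\end{proof}

\section{Discussion on Assumptions}\label{sec-disc}

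Each assumption has one role in the proof of Theorem~\ref{thm-main}. The
finite first moment makes the kernel summable. The irreducibility of
$\vc{A}$ and $\sigma\ne0$ give the rank condition. Subexponentiality enters
only through Proposition~\ref{prop-S}. Table~\ref{tab} shows what takes the
place of each part of the earlier proof.

\begin{table}[htb]
\centering\small
\caption{The steps in the proofs of Theorem~\ref{thm-main}}\label{tab}
\medskip
\begin{tabular}{|p{0.22\textwidth}|p{0.38\textwidth}|p{0.28\textwidth}|}
\hline
Step & In \cite{KMT13,Ma16} & Here\\ \hline\hline
Equation for $\ol{\vc{x}}$ & Censoring and the matrix-product form
& Summed balance equations\\ \hline
Finding the constant & $RG$-factorization, the period, and spectral
analysis of the $G$-matrix & The linear system (\ref{eq-z})\\ \hline
Bounding the tail & Asymptotics of geometric sums of matrix convolutions
& The running maximum $\rho$\\ \hline
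\end{tabular}
\end{table}

The period of the kernel $\{\vc{A}(k)\}$ never appears. A periodic kernel
admits oscillating bounded solutions of $\vc{w}*\vc{Q}=\vc{0}$, but the
limits in Lemma~\ref{lem-tauber} are monotone and cannot oscillate. The
sequence $\{\vc{x}(k)\}$ itself need not be monotone, and we do not treat
the separate results on local asymptotics in \cite[Section~4]{KMT13}.

\appendix

\section{Subexponential Distributions}\label{app-S}

Let $U$ be a random variable in $\bbZ_+$, let $g(k)=\PP(U>k)$, and let
$U_1,U_2$ be independent copies of $U$.

\begin{appdefn}[\cite{Ch64}]
We write $U\in\calS$ if $g(k)>0$ for all $k\in\bbZ_+$ and
$\PP(U_1+U_2>k)/g(k)\to2$ as $k\to\infty$.
\end{appdefn}

The following facts are standard (see, e.g., \cite{Ch64,FKZ11}).

\begin{appprop}\label{prop-S}
If $U\in\calS$, then
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\lim_{k\to\infty}g(k+j)/g(k)=1$ for each $j\in\bbZ$; and
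\item for each $N\in\bbN$,
\[
\limsup_{k\to\infty}\frac{\PP(U_1>N,\;U_2>N,\;U_1+U_2>k)}{g(k)}\le2g(N).
\]
\end{enumerate}
\end{appprop}

\begin{proof}
Conditioning on $U_1$ gives, for $k\ge1$,
\[
\PP(U_1+U_2>k)\ge g(k)+\PP(U=0)g(k)+\PP(1\le U\le k)g(k-1).
\]
Dividing by $g(k)$ shows that $\limsup_{k\to\infty}g(k-1)/g(k)\le1$. Since
$g$ is nonincreasing, (i) follows.

For $k\ge N$, the event in (ii) and the events $\{U_1\le N,\,U_2>k\}$ and
$\{U_2\le N,\,U_1>k\}$ are disjoint subsets of $\{U_1+U_2>k\}$. The
probability in (ii) is therefore at most
$\PP(U_1+U_2>k)-2(1-g(N))g(k)$, which gives (ii).
\end{proof}

\end{document}
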